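\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\polylog}{polylog}

\title{A deterministic near-linear-time algorithm for violator spaces of fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A violator space is an abstraction of linear programming in which one can only ask whether a constraint violates the solution determined by a few others. All LP-type problems and all unique sink orientations of grids are examples. In fixed dimension, Clarkson's randomized algorithm solves a violator space with $n$ constraints in $O(n)$ expected time. Chazelle and Matou\v{s}ek [J. Algorithms 96] derandomized this algorithm for LP-type problems that satisfy an additional assumption, which provides $\varepsilon$-nets. This leaves the question of whether randomness can be removed in general. We show that it can, at the price of a polylogarithmic factor: every violator space of fixed dimension can be solved deterministically in $O(n\polylog n)$ time, using violation tests alone.
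\end{abstract}

\section{Introduction}
Let $H$ be a set of $n$ elements, called \emph{constraints}, and let $V$ assign to each $G\subseteq H$ a set $V(G)\subseteq H$ of \emph{violators} of $G$. The pair $(H,V)$ is a \emph{violator space}~\cite{GMRS} if it has the following two properties.
\begin{description}
\item[Consistency.] $G\cap V(G)=\emptyset$ for each $G\subseteq H$.
\item[Locality.] If $F\subseteq G\subseteq H$ and $G\cap V(F)=\emptyset$, then $V(G)=V(F)$.
\end{description}
For instance, $H$ may be a set of points, and $V(G)$ the set of those lying outside the smallest ball that encloses $G$.

A \emph{basis} of $G$ is an inclusion-minimal subset $B\subseteq G$ with $V(B)=V(G)$. The \emph{dimension} of the space is the largest size of a basis of any subset of $H$. To \emph{solve} the space is to find a basis of $H$.

An algorithm is given $n$ and an upper bound $d$ on the dimension. It accesses the space through \emph{violation tests}: given a set $B$ of at most $d$ constraints and a constraint $h$, a test decides in unit time whether $h\in V(B)$. All other computation takes place on a RAM with words of $O(\log n)$ bits. We regard $d$ as fixed, so the constants in the $O$-notation and the exponents in $\polylog n$ may depend on it.

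We present a deterministic algorithm that solves any violator space of fixed dimension in $O(n\polylog n)$ time. This is optimal up to the polylogarithmic factor, since $\Omega(n)$ tests are needed already for $d=1$. We do not know whether that factor can be removed.

\subsection{Previous Work}
Megiddo~\cite{Megiddo} showed that linear programs with a fixed number of variables can be solved in deterministic linear time. Simpler randomized algorithms were found by Clarkson~\cite{Clarkson} and Seidel~\cite{Seidel}. Sharir and Welzl~\cite{SW} then introduced \emph{LP-type problems}, which capture many nonlinear geometric problems and can be solved in expected linear time in fixed dimension; see also~\cite{MSW}. G\"artner, Matou\v{s}ek, R\"ust and \v{S}kovro\v{n}~\cite{GMRS} obtained violator spaces by dropping the objective function. They proved that this is a proper generalization, in which pivoting may cycle, and that Clarkson's algorithm still takes expected linear time; see also~\cite{BG}.

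Chazelle and Matou\v{s}ek~\cite{CM} made Clarkson's algorithm deterministic by replacing random samples with $\varepsilon$-nets, and Chan~\cite{ChanLP} later improved the dependence on the dimension. This approach takes linear time, but it needs more than the axioms. The sets of violators must form a range space of bounded VC-dimension, together with an oracle that lists their traces on a given subset.

This condition can fail in dimension two. Take a set $Y$ of constraints and a further constraint $a_U$ for each $U\subseteq Y$, and order the latter arbitrarily. Compare sets first by the last $a_U$ that they contain and then by whether they meet $U$, giving the least value to sets that contain no $a_U$. This is an LP-type problem of dimension two in which $V(\{a_U\})\cap Y=U$ for every $U$. For general violator spaces, exhaustive search takes $O(n^{d+1})$ time. We know of no published deterministic bound in which the exponent of $n$ is independent of $d$.

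Deterministic algorithms have also been sought for one special class, the unique sink orientations of $d$-dimensional grids~\cite{GMR}. For $d=2$, Barba et al.~\cite{BMNT} found the sink with $O(n^{\log_4 7})$ edge queries, and this was later reduced to $n^{1+o(1)}$~\cite{Grids}. For larger $d$, the bounds of~\cite{Grids} are polynomials whose degree grows with $d$.

\subsection{Outline}
Clarkson's algorithm uses randomness for a single task: finding a set of at most $d$ constraints that has few violators. We perform this task without constructing an $\varepsilon$-net.

Say that a set of at most $d$ constraints \emph{covers} $G$ if no constraint of $G$ violates it. We group the constraints into blocks, as in Chan's technique for implicit LP-type problems~\cite{ChanTukey}, and look for covers of unions of $d$ blocks. In Section~\ref{sec:tools} we show how to derive new covers from known ones by solving violator spaces of dimension $d-1$ only.

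Our main tool is a \emph{seed}. This is a family of sets of blocks, of nearly linear total size, whose covers suffice to derive the covers of any requested unions of $d$ blocks, once a small fraction of the blocks has been discarded. It can be viewed as a sparse and algorithmic form of the fractional Helly theorem~\cite{KL}. Sparse hypergraphs with a related property for points in Euclidean space were constructed by Fox et al.~\cite{FGLNP}; we have no ambient space and do not use their results. In Section~\ref{sec:amplify} we define seeds and use expanders to reduce the discarded fraction. In Sections~\ref{sec:balanced} and~\ref{sec:build} we build a seed on $N$ blocks from seeds on $N^{1-\Omega(1)}$ blocks. Each step of this recursion loses a constant factor, and there are only $O(\log\log N)$ steps.

In Section~\ref{sec:merge} we repeatedly merge the blocks in groups of four, using the seed of one level to cover the seed of the next. The cost of a seed does not depend on how its covers were obtained, so the costs of the $O(\log n)$ levels add up instead of multiplying. At the last level we obtain a cover of almost all constraints. In Section~\ref{sec:exact} we finish with Clarkson's reweighting.

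\section{Covers and Transversals}\label{sec:tools}
We proceed by induction on $d$. In dimension zero the empty set is a basis of $H$. From now on, $(H,V)$ has $n\ge2$ constraints and dimension at most $d$, where $d\ge1$. By induction, there is a quantity $u=\polylog n$, with $u\ge\log_2 n$, such that each violator space of dimension at most $d-1$ with at most $s$ constraints, $1\le s\le n$, can be solved in $O(su)$ time.

\subsection{Covers}
We begin with two standard consequences of the axioms.

\begin{lemma}\label{lem:basic}
(a) If $B\subseteq F\subseteq G$ and $G\cap V(B)=\emptyset$, then $V(F)=V(B)=V(G)$.
(b) If $B\cap V(C)=\emptyset$ and $C\cap V(B)=\emptyset$, then $V(B)=V(C)$.
\end{lemma}
\begin{proof}
For (a), apply locality to $B\subseteq F$ and to $B\subseteq G$. For (b), consistency shows that $B\cup C$ is disjoint from both $V(B)$ and $V(C)$. By locality, both sets equal $V(B\cup C)$.
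\end{proof}

A smallest subset of $G$ with no violator in $G$ is a basis of $G$. Thus a basis of $G$ can be found by \emph{brute force} in $O((|G|+1)^{d+1})$ time. Afterwards, one violation test decides whether a given constraint belongs to $V(G)$.

A \emph{cover} of $G$ is a set $B\subseteq H$ with $|B|\le d$ and $G\cap V(B)=\emptyset$. We do not require that $B\subseteq G$. Every basis of $G$ is a cover of $G$, and a cover of $G$ also covers each subset of $G$.

Seidel's algorithm~\cite{Seidel} lowers the dimension by fixing a violated constraint. The next lemma obtains the same effect by fixing covers.

\begin{lemma}\label{lem:drop}
Let $G$ and $Z$ be subsets of $H$, given as lists of lengths at most $s\ge1$ and $z\ge1$, respectively. Suppose that every subset of $G$ with at most $d$ elements has a cover contained in $Z$. Then a basis of $Z\cup G$ can be computed in $O(z^{d+1}su)$ time.
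\end{lemma}
\begin{proof}
For $A\subseteq G$, let $V'(A)=V(Z\cup A)\cap G$. Clearly $V'$ is consistent. If $A\subseteq A'\subseteq G$ and $A'\cap V'(A)=\emptyset$, then $Z\cup A'$ is disjoint from $V(Z\cup A)$, and hence $V'(A')=V'(A)$. Therefore $(G,V')$ is a violator space.

We claim that its dimension is at most $d-1$. It suffices to find, for each $A\subseteq G$, a subset $A_0\subseteq A$ with $|A_0|\le d-1$ and $V(Z\cup A_0)=V(Z\cup A)$. Let $B$ be a basis of $Z\cup A$ in $(H,V)$.

\textbf{Case 1.} If $|B\setminus Z|\le d-1$, take $A_0=B\setminus Z$. Since $B\subseteq Z\cup A_0\subseteq Z\cup A$, Lemma~\ref{lem:basic}(a) applies.

\textbf{Case 2.} Otherwise $B\subseteq A$, so $B$ has a cover $C\subseteq Z$. Then $B\cap V(C)=\emptyset$. Also $C\cap V(B)=\emptyset$, because $B$ is a basis of $Z\cup A$. By Lemma~\ref{lem:basic}(b), $V(C)=V(B)$. In particular $Z\cap V(C)=\emptyset$, and so $V(Z)=V(C)=V(Z\cup A)$. We take $A_0=\emptyset$.

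This proves the claim. We remove repetitions from the list of $G$ in $O(s\log n)$ time and solve $(G,V')$ by induction. Each of its violation tests is answered by brute force in $O(z^{d+1})$ time. The result is a set $A\subseteq G$ with $|A|\le d-1$ and $G\cap V(Z\cup A)=\emptyset$. By locality, $V(Z\cup A)=V(Z\cup G)$. Hence a basis of $Z\cup A$, found by brute force, is a basis of $Z\cup G$.
\end{proof}

\subsection{Transversals}
Let $X$ be a finite set, whose elements we call \emph{points}. A \emph{block system} of \emph{width} $s\ge1$ assigns to each $x\in X$ a set $S(x)\subseteq H$, given as a list of length at most $s$. Blocks may overlap and may be empty.

A \emph{tuple} is an element $t=(t[0],\dots,t[d-1])$ of $X^d$. If $F$ is a tuple or a set of points, then $S(F)$ denotes the union of the blocks of its points. To \emph{cover} $F$ means to compute and store a cover of $S(F)$.

Consider a sequence of tuples $t_1,\dots,t_p$. A \emph{pattern} $\tau$ on $p$ positions consists of $d$ positions $i_1<\dots<i_d$ in $\{1,\dots,p\}$, together with an index $\tau(i)\in\{0,\dots,d-1\}$ for each of these positions $i$. There are $\binom{p}{d}d^d$ patterns. The \emph{transversal} with pattern $\tau$ is the tuple
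\[
t^\tau=\bigl(t_{i_1}[\tau(i_1)],\dots,t_{i_d}[\tau(i_d)]\bigr).
\]

The following lemma is an analogue of Lov\'asz's colorful Helly theorem (see~\cite{Barany}). With no objective function, we cannot argue with a transversal of largest value. We use instead the double counting behind the sampling lemma of G\"artner and Welzl~\cite{GW}. Here and below, random choices occur only in the analysis.

\begin{lemma}\label{lem:colorful}
Let $t_1,\dots,t_p$ be tuples in a block system of width $s$, where $p=O(1)$. Given covers of all their transversals, in $O(su)$ time we can cover $t_i$ for all but at most $d^2$ positions $i$.
\end{lemma}
\begin{proof}
We may assume that $p>d^2$, so $p-1\ge d$. Let $Z$ be the union of the given covers; it has constant size. For each pattern $\tau$, compute a basis $B_\tau$ of $Z\cup S(t^\tau)$ using Lemma~\ref{lem:drop}. Then test every constraint of every $S(t_i)$ against every $B_\tau$. This takes $O(su)$ time. Let $I$ be the set of positions $i$ such that no $B_\tau$ covers $S(t_i)$. We show that $|I|\le d^2$.

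For each $i$, choose one of the $d$ entries of $t_i$ independently and uniformly at random, and call it $x_i$. For $J\subseteq[p]=\{1,\dots,p\}$, let
\[
G_J=Z\cup\bigcup_{i\in J}S(x_i).
\]
If $|J|\ge d$, then a basis of $G_J$ is contained in $G_{J'}$ for some $J'\subseteq J$ with $|J'|=d$. By Lemma~\ref{lem:basic}(a),
\begin{equation}\label{eq:pattern}
V(G_J)=V(G_{J'})=V(B_\tau)\quad\text{for some pattern $\tau$.}
\end{equation}

Call position $i$ \emph{essential} if $S(x_i)$ meets $V(G_{[p]\setminus\{i\}})$. Take $J=[p]$ above. If $i\notin J'$, then Lemma~\ref{lem:basic}(a) gives $V(G_{[p]\setminus\{i\}})=V(G_{[p]})$, and $i$ is not essential by consistency. Thus at most $d$ positions are essential.

Now let $i\in I$, and fix all choices except $x_i$. By~\eqref{eq:pattern}, $V(G_{[p]\setminus\{i\}})$ equals some $V(B_\tau)$, and this set meets $S(t_i)$. Hence $i$ is essential with probability at least $1/d$. Taking expectations gives $|I|/d\le d$.
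\end{proof}

\section{Amplifying seeds}\label{sec:amplify}
Let $X_m=\{0,1,2,3\}^m$ and $N=|X_m|=4^m$. We also read the points of $X_m$ as the integers $0,\dots,N-1$ written in base four.

A family $\mathcal F$ of nonempty subsets of $X_m$ is an \emph{$\varepsilon$-seed} of \emph{cost} $\rho\ge1$ if the following conditions hold.
\begin{enumerate}
\item Each member of $\mathcal F$ has at most $\rho$ points, the sizes of the members sum to at most $\rho N$, and $\mathcal F$ can be listed in $\rho N$ time.
\item There is a \emph{covering procedure} with the following behavior. It receives a block system of any width $s$ on $X_m$, a cover of each member of $\mathcal F$, and a list of at most $\mu N$ \emph{requested} tuples, where $\mu\ge1$. In at most $\rho\mu^2Nsu$ time, it returns a set $D\subseteq X_m$ with $|D|\le\varepsilon N$, and a cover of each requested tuple that has no entry in $D$.
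\end{enumerate}
The family $\mathcal F$ depends neither on the block system nor on the requests, whereas $D$ may depend on both.

It is enough to construct seeds that discard most of the points. To see this, we use the standard method of deterministic error reduction by expanders; see~\cite{HLW}. We need two facts.

First, for each $q\ge1$, the Margulis--Gabber--Galil graph is an $8$-regular undirected multigraph on $\mathbb Z_q\times\mathbb Z_q$ whose neighbors are given by fixed affine maps. Apart from the largest one, its eigenvalues have absolute value at most $5\sqrt2$~\cite[Construction~8.1 and Theorem~8.2]{HLW}. We take $q=2^m$ and identify the vertices with $X_m$.

Second, let $\lambda=5\sqrt2/8<1$. The expander mixing lemma~\cite[Lemma~2.5]{HLW}, applied to the $r$-th power of this graph, shows that if no walk of length $r$ joins a set $D$ to a set $Y$, then
\begin{equation}\label{eq:mixing}
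|D|\,|Y|\le\lambda^{2r}N^2.
\end{equation}

\begin{lemma}\label{lem:amplify}
Given a $7/8$-seed of cost $\rho$ on $X_m$ and $0<\varepsilon\le1/2$, we obtain an $\varepsilon$-seed of cost $\rho\,\varepsilon^{-O(1)}$ on $X_m$.
\end{lemma}
\begin{proof}
Let $r$ be the least integer with $\lambda^{2r}\le\varepsilon/8$, and let $\Delta=8^r=\varepsilon^{-O(1)}$. Let $\Gamma(x)$ be the set of endpoints of the walks of length $r$ from $x$. Then $|\Gamma(x)|\le\Delta$, and $y\in\Gamma(x)$ if and only if $x\in\Gamma(y)$. The new seed consists of the sets $\Gamma(F)=\bigcup_{y\in F}\Gamma(y)$, where $F$ ranges over the given seed. The quantities in condition~1 grow by a factor $O(\Delta)$.

Given a block system $S$, define $S'(y)=S(\Gamma(y))$. This system has width $\Delta s$, and a cover of $\Gamma(F)$ in $S$ is a cover of $F$ in $S'$. Replace each request $t$ by all tuples of $\Gamma(t[0])\times\dots\times\Gamma(t[d-1])$, and run the given covering procedure on $S'$. Let $D'$ be the set that it returns. We return
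\[
D=\{x:\Gamma(x)\subseteq D'\}.
\]
No walk of length $r$ joins $D$ to $X_m\setminus D'$, and the latter set has at least $N/8$ points. Thus $|D|\le\varepsilon N$ by~\eqref{eq:mixing}.

If a request $t$ has no entry in $D$, then one of its replacements $t'$ has no entry in $D'$. Since $S(t)\subseteq S'(t')$, the cover found for $t'$ serves for $t$. The total time is $O(\rho\Delta^{2d+1}\mu^2Nsu)$.
\end{proof}

\section{Covering balanced lists}\label{sec:balanced}
In this section we assemble a family on $X_m$ from smaller seeds, and we show that it handles requests that are evenly distributed. We use the constants
\[
k=2d^2,\qquad P=\binom{k}{d}d^d,\qquad K=6d^2P,\qquad L=\binom{K}{d}d^d,
\]
\[
\varepsilon_0=\frac{1}{6dLP},\qquad m_0=2kdL.
\]
Thus $P$ and $L$ are the numbers of patterns on $k$ and on $K$ positions, respectively. Assume that $m\ge m_0$, and let $b=\lfloor m/m_0\rfloor\ge1$.

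Divide the first $Lb$ digits of a point of $X_m$ into $L$ \emph{fields} of $b$ digits, and index the fields by the patterns on $K$ positions. A \emph{$\tau$-slice} is the set of all points having a given value in field $\tau$. For each $\tau$, the $\tau$-slices partition $X_m$. Deleting field $\tau$ identifies each of them with $X_{m-b}$.

Suppose that we have an $\varepsilon_0$-seed of cost $\rho$ on $X_{m-b}$. Place a copy of it in every slice, and let $\mathcal F$ be the union of these copies. This family satisfies condition~1 with cost $O(\rho)$. Until Lemma~\ref{lem:step}, we fix a block system of width $s$ in which every member of $\mathcal F$ has been covered.

The \emph{type} of a tuple $t$ is the $d\times L$ matrix whose entry in row $j$ and column $\tau$ is field $\tau$ of $t[j]$. The number of types is
\[
Q=4^{dLb},
\]
which divides $N$. A list of $N$ tuples is \emph{balanced} if
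\begin{enumerate}
\item[(i)] for each $j$, every point occurs as $t[j]$ for exactly one tuple $t$ of the list, and
\item[(ii)] by removing at most $N/(6P)$ tuples we can make every type occur at most $N/Q$ times.
\end{enumerate}

The idea is to arrange such a list into groups so that every transversal of a group lies within a slice.

\begin{lemma}\label{lem:balanced}
In $O(\rho Nsu)$ time we can cover all but at most $N/(2P)$ tuples of a balanced list.
\end{lemma}
\begin{proof}
Bucket the tuples by type. Keep the first $N/Q$ tuples of each type, or all of them if there are fewer. By (ii), this discards at most $N/(6P)$ tuples.

For each position $i\in\{1,\dots,K\}$, define a permutation $\varphi_i$ of the types as follows. If the pattern $\tau$ uses position $i$, shift column $\tau$ cyclically so that its entry in row $0$ moves to row $\tau(i)$. Leave the other columns unchanged.

For each type $\alpha$ and each $1\le\nu\le N/Q$, we form a \emph{group} with $K$ positions. Position $i$ is occupied by the $\nu$-th kept tuple of type $\varphi_i(\alpha)$, and is vacant if there is no such tuple. There are $N$ groups. Since $\varphi_i$ is a permutation, every kept tuple occupies position $i$ in exactly one group, for each $i$.

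Consider a group defined by $\alpha$, and a pattern $\tau$ whose positions are all occupied. If $t$ occupies a position $i$ of $\tau$, then field $\tau$ of $t[\tau(i)]$ is the entry of $\alpha$ in row $0$ and column $\tau$. This value does not depend on $i$. Hence all entries of the transversal with pattern $\tau$ lie in one $\tau$-slice, and we request this transversal in that slice.

By (i), the transversals with pattern $\tau$ of different groups have different first entries. Therefore no slice receives more requests than it has points. We run the covering procedure of every slice with $\mu=1$, in $O(\rho Nsu)$ total time. The union $D$ of the returned sets has at most $L\varepsilon_0N$ points. Discard all tuples with an entry in $D$, and vacate their positions. By (i), there are at most $dL\varepsilon_0N=N/(6P)$ such tuples.

In each group, all transversals of the remaining tuples are now covered. We apply Lemma~\ref{lem:colorful} to every group, in $O(Nsu)$ total time. It fails on at most $d^2N$ occupied positions altogether. A tuple that is neither discarded nor covered accounts for $K$ of these failures, so there are at most $d^2N/K=N/(6P)$ such tuples. The three losses sum to at most $N/(2P)$.
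\end{proof}

\section{Building seeds}\label{sec:build}
The entries of a requested tuple can be correlated in any way, so a list of requests need not be balanced. However, a transversal takes its entries from different tuples, and we can make these nearly independent. This leads to a second application of Lemma~\ref{lem:colorful}.

\begin{lemma}\label{lem:perm}
Let $\sigma$ be a permutation of $X_m$, and let $t_x=(x,\sigma(x),\dots,\sigma^{d-1}(x))$. In $O(\rho Nsu)$ time we can cover $t_x$ for at least $N/4$ points $x$.
\end{lemma}
\begin{proof}
Let $c=2dLb$, so that $4^c=Q^2$ and $kc=m_0b\le m$. Bucket sort the points $x$ by the type of $t_x$. For $\omega\in X_m$, let $\psi(\omega)$ be the point of rank $\omega$ in this order, with ranks starting at zero. Cut the sorted sequence into $Q^2$ \emph{runs} of equal length. The run containing $\psi(\omega)$ is specified by the first $c$ digits of $\omega$. A run is \emph{mixed} if the type of $t_x$ is not constant on it. At most $Q$ runs are mixed.

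For $1\le i\le k$, let $y_i(\omega)$ be the image under $\psi$ of the word $\omega$ rotated to the left by $(i-1)c$ digits. Each $y_i$ is a permutation of $X_m$. We associate with $\omega$ the sequence
\[
T(\omega)=\bigl(t_{y_1(\omega)},\dots,t_{y_k(\omega)}\bigr).
\]
For a pattern $\pi$ on $k$ positions, let $\Lambda_\pi$ be the list of the transversals with pattern $\pi$ of the $N$ sequences $T(\omega)$.

We claim that $\Lambda_\pi$ is balanced. As a function of $\omega$, each entry of the transversal has the form $\sigma^j\circ y_i$, which is a permutation. This gives (i).

For (ii), choose $\omega$ uniformly at random. The runs containing $y_1(\omega),\dots,y_k(\omega)$ are specified by disjoint sets of digits of $\omega$, so they are independent and uniform. Given these runs, choose points $y_1',\dots,y_k'$ independently, with $y_i'$ uniform in the run of $y_i(\omega)$. Then $y_1',\dots,y_k'$ are independent and uniform in $X_m$. Consequently, the transversal of $t_{y_1'},\dots,t_{y_k'}$ with pattern $\pi$ is uniform in $X_m^d$, and its type is uniform among the $Q$ types.

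This type agrees with that of the corresponding transversal of $T(\omega)$, unless one of the $d$ runs used by $\pi$ is mixed. The latter event has probability at most $d/Q$. Thus, if $n_\alpha$ is the number of tuples of type $\alpha$ in $\Lambda_\pi$, then
\[
\sum_\alpha\max\{0,\,n_\alpha-N/Q\}\le\frac{dN}{Q}\le\frac{N}{6P},
\]
where we used $Q\ge4^L\ge L\ge K\ge6dP$. The claim follows.

Apply Lemma~\ref{lem:balanced} to each of the $P$ lists $\Lambda_\pi$. At most $N/2$ transversals remain uncovered in total. Hence at least $N/2$ sequences $T(\omega)$ have all their transversals covered. For each of them, Lemma~\ref{lem:colorful} covers the tuples in at least $k-d^2=k/2$ positions. We have therefore covered $t_{y_i(\omega)}$ for at least $kN/4$ pairs $(i,\omega)$. Each point equals $y_i(\omega)$ for exactly $k$ pairs, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:step}
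The family $\mathcal F$ is a $7/8$-seed of cost $O(\rho)$ on $X_m$.
\end{lemma}
\begin{proof}
It remains to give the covering procedure. It works in rounds. In each round, we greedily choose a maximal collection of uncovered requests whose sets of entries are pairwise disjoint. Let $D$ be the union of these sets. By maximality, every uncovered request has an entry in $D$. If $|D|\le7N/8$, we return $D$ and stop.

Otherwise, let $\sigma$ permute the set of entries of each chosen request in a single cycle, and let it fix the points outside $D$. Every cycle has length at most $d$. So for $x\in D$, the tuple $t_x$ has the same set of entries as the chosen request containing $x$. Lemma~\ref{lem:perm} covers $t_x$ for at least $N/4$ points, and at least $N/8$ of them lie in $D$. Thus at least $N/(8d)$ further requests become covered.

With at most $\mu N$ requests, there are at most $8d\mu+1$ rounds. Each takes $O(\mu N+\rho Nsu)$ time, for a total of $O(\rho\mu^2Nsu)$.
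\end{proof}

We can now carry out the recursion. For $m<m_0$, the family $\{X_m\}$ is a $7/8$-seed of constant cost: the cover of its only member answers every request, and we return $D=\emptyset$.

For $m\ge m_0$, we take the $7/8$-seed on $X_{m-b}$, turn it into an $\varepsilon_0$-seed by Lemma~\ref{lem:amplify}, and apply Lemma~\ref{lem:step}. Since $\varepsilon_0$ is a constant, the cost $\rho(m)$ of the resulting $7/8$-seed satisfies
\[
\rho(m)\le C\,\rho\bigl(m-\lfloor m/m_0\rfloor\bigr),
\]
where $C$ depends only on $d$. As $\lfloor m/m_0\rfloor\ge m/(2m_0)$, the recursion has depth $O(\log(m+2))$. Hence $\rho(m)=(m+2)^{O(1)}$. One more application of Lemma~\ref{lem:amplify} gives the seeds that we need.

\begin{lemma}\label{lem:seed}
For every $m\ge0$ and $0<\varepsilon\le1/2$, we can construct an $\varepsilon$-seed of cost $((m+2)/\varepsilon)^{O(1)}$ on $X_m$.
\end{lemma}

\section{Prune and merge}\label{sec:merge}
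Consider a sequence of $M=4^\ell\le8n$ constraints, with repetitions allowed. Our goal is a set of at most $d$ constraints that is violated by few terms of the sequence. During the algorithm some terms are \emph{pruned}, and the others are \emph{live}. Initially all terms are live.

For $0\le j\le\ell$, divide the sequence into intervals of length $4^j$, indexed by $X_{\ell-j}$. The block $S_j(x)$ consists of the constraints appearing as live terms in interval $x$. Pruning only shrinks blocks, so a cover remains valid once it has been found. Let
\[
\varepsilon=\frac{1}{16d(\ell+1)}.
\]
By Lemma~\ref{lem:seed}, we have an $\varepsilon$-seed $\mathcal F_j$ on each $X_{\ell-j}$, and their costs are bounded by some $\rho=\polylog n$. For $j=0,\dots,\ell$ in turn, we cover all members of $\mathcal F_j$ in the system $S_j$.

For $j=0$, each set $S_0(F)$ with $F\in\mathcal F_0$ has at most $\rho$ constraints. We find bases of all of them by brute force in $O(\rho^{d+2}M)$ time.

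Suppose that $j<\ell$ and that the members of $\mathcal F_j$ have been covered. Every interval of level $j+1$ is the union of four intervals of level $j$. Hence each $F\in\mathcal F_{j+1}$ corresponds to a set $F^*\subseteq X_{\ell-j}$ of $4|F|$ points, with $S_{j+1}(F)=S_j(F^*)$. For every such $F$, we request all tuples with entries in $F^*$. The number of requests is
\[
\sum_{F\in\mathcal F_{j+1}}(4|F|)^d\le4^d\rho^{d-1}\sum_{F\in\mathcal F_{j+1}}|F|\le(4\rho)^d\,|X_{\ell-j}|.
\]
We run the covering procedure of $\mathcal F_j$ with $\mu=(4\rho)^d$ and $s=4^j$, which takes $O(\rho^{2d+1}Mu)$ time. Let $D$ be the set that it returns. We prune all terms in the intervals indexed by $D$. There are at most $4^j|D|\le\varepsilon M$ of them.

Now fix $F\in\mathcal F_{j+1}$, and let $Z$ be the union of the covers just obtained for the tuples with all entries in $F^*\setminus D$, one cover for each tuple. Then $Z$ is given by a list of length at most $d(4\rho)^d$. After the pruning, every nonempty set of at most $d$ constraints of $S_{j+1}(F)$ lies in $S_j(t)$ for one of these tuples $t$, and so it has a cover contained in $Z$. Lemma~\ref{lem:drop} therefore yields a basis of $Z\cup S_{j+1}(F)$, which is the required cover of $F$. This takes $O(\rho^{d(d+1)}|F|4^{j+1}u)$ time. Summing over $F$ gives $O(\rho^{d(d+1)+1}Mu)$.

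At level $\ell$ there is a single point, whose block contains all live terms. We request the only tuple from the covering procedure of $\mathcal F_\ell$. The returned set $D$ is empty, because $|D|\le\varepsilon<1$. We thus obtain a cover of all live terms. At most $\ell\varepsilon M\le M/(16d)$ terms have been pruned, and each of the $O(\log n)$ levels took $O(n\polylog n)$ time.

\begin{lemma}\label{lem:weak}
Given a sequence of $M=4^\ell\le8n$ constraints, in $O(n\polylog n)$ time we can find a set $B$ of at most $d$ constraints such that at most $M/(16d)$ terms of the sequence belong to $V(B)$.
\end{lemma}

\section{Solving the problem exactly}\label{sec:exact}
We now run Clarkson's reweighting algorithm~\cite{Clarkson,GMRS}, with Lemma~\ref{lem:weak} in place of random sampling. Give every constraint $h$ the weight $w(h)=1$, and let $W$ denote the current total weight. Let $M$ be the power of four with $2n\le M<8n$.

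In each iteration, we list every constraint $h$ exactly $\lceil n\,w(h)/W\rceil$ times. This produces at most $2n$ terms, and we add arbitrary constraints to reach length $M$. Let $B$ be the set given by Lemma~\ref{lem:weak}. Counting the terms that violate $B$ gives
\[
\frac{n\,w(V(B))}{W}\le\frac{M}{16d}\le\frac{n}{2d},
\]
so the violators of $B$ have total weight at most $W/(2d)$.

We compute $V(B)$ with $n$ tests. If it is empty, then $V(B)=V(H)$, and a basis of $B$, found by brute force, is a basis of $H$. Otherwise, we double the weights of the constraints in $V(B)$ and repeat.

To bound the number of iterations, fix a basis $B^*$ of $H$. Every nonempty set $V(B)$ meets $B^*$, since otherwise Lemma~\ref{lem:basic}(b) would give $V(B)=V(B^*)=\emptyset$. Hence after $r\ge1$ doublings some element of $B^*$ has weight at least $2^{r/d}$, and
\[
2^{r/d}\le W\le n\Bigl(1+\frac1{2d}\Bigr)^r\le n\,e^{r/(2d)}.
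\]
As $\ln2-1/2>1/6$, we get $r\le6d\ln n$. It also follows that $W\le n^4$ throughout, so all weights have $O(\log n)$ bits. Each iteration takes $O(n\polylog n)$ time. This completes the induction on $d$ and proves our main result.

\begin{theorem}\label{thm:main}
For every $d$ there is a constant $c_d$ such that any violator space of dimension at most $d$ with $n\ge2$ constraints can be solved deterministically in $O(n\log^{c_d}n)$ time, using only violation tests on sets of at most $d$ constraints.
\end{theorem}

The exponent $c_d$ given by the proof is large, and we have not tried to optimize it. We end with the two special cases mentioned in the introduction.

An \emph{LP-type problem} is a monotone function $f$ from the subsets of $H$ to a linearly ordered set, such that $F\subseteq G$ and $f(F)=f(G)<f(G\cup\{h\})$ imply $f(F)<f(F\cup\{h\})$. The sets $V(G)=\{h:f(G\cup\{h\})>f(G)\}$ form a violator space with the same bases~\cite[Section~3]{GMRS}. The usual primitives test whether $h$ violates a basis $B$, and compute a basis of $B\cup\{h\}$. They suffice to find a basis of any set of at most $d$ constraints: start from the empty basis and repeatedly add a violator from the set. Each step increases $f$, so there are at most $2^d$ steps. Thus each of our violation tests needs $O(1)$ primitives.

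\begin{corollary}
Every LP-type problem of fixed dimension, degenerate or not, can be solved deterministically with $O(n\polylog n)$ violation tests, basis computations and additional steps.
\end{corollary}

A \emph{grid} has vertex set $H_1\times\dots\times H_d$, with two vertices adjacent when they differ in exactly one coordinate. An orientation of its edges is a \emph{unique sink orientation} if every nonempty subgrid has exactly one sink. Following~\cite[Section~5]{GMRS}, let $H$ be the disjoint union of the sets $H_i$. If $G$ misses some $H_i$, let $V(G)$ be the union of the sets $H_i$ that it misses. Otherwise, let $V(G)$ consist of those $h$ for which the sink of the subgrid spanned by $G$ has an outgoing edge that changes a coordinate to $h$. This is a violator space of dimension at most $d$, and the basis of $H$ consists of the coordinates of the sink. A violation test on at most $d$ constraints reads the orientation of at most one edge.

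\begin{corollary}
For fixed $d$, the sink of a unique sink orientation of a $d$-dimensional grid with $n=\sum_i|H_i|$ can be found deterministically with $O(n\polylog n)$ edge queries and additional steps, even if the orientation has cycles.
\end{corollary}

\end{document}
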